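# Resonant eccentricity in spherical inspirals of spinning bodies into Kerr black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models of spherical extreme mass-ratio inspirals rely on the fact that radiation reaction does not make an orbit of constant radius eccentric. For a spinning secondary this is known at linear order in spin, which limits the eccentricity to the order of the mass ratio $q$. We determine what happens beyond that order, for any spin orientation and any spin-induced quadrupole coefficient $\kappa$. We assume the usual phase-space form of the self-forced equations and transversal passage through resonances. The free eccentricity then stays $O(q^{3/2})$ up to any fixed distance from the innermost stable spherical orbit, and a purely spherical model reproduces the phases through second post-adiabatic order. The exponent $3/2$ is optimal. Every complete inspiral crosses the resonance $\Upsilon_r=2(\Upsilon_z-\Upsilon_{\rm p})$ between the radial, polar and spin-precession frequencies, where it gains an eccentricity proportional to $|\kappa-1|\chi_\perp^2q^{3/2}$. We obtain the resonant amplitude in closed form and prove that it is nonzero for every nonzero primary spin and inclination. Farther out, sphericity holds to an order in $q$ that grows linearly with radius.

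## I. Introduction

Extreme mass-ratio inspirals (EMRIs) are among the main targets of the space-based detector LISA. A compact body of mass $\mu$ completes of order $1/q$ orbits around a black hole of mass $M=\mu/q$, and its phase is organized in a post-adiabatic (PA) expansion [1,2],

$$
\Phi=q^{-1}\Phi_{\rm 0PA}+\Phi_{\rm 1PA}+q\,\Phi_{\rm 2PA}+\dots
$$

The spin of the small body enters linearly at 1PA order. Its square, including the spin-induced quadrupole, enters at 2PA order.

Spherical inspirals are the simplest precessing EMRIs. Kennefick and Ori [3] showed that they remain spherical under adiabatic radiation reaction, so that two fluxes determine the evolution. Lynch, van de Meent and Warburton [4] added the first-order self-force. Skoupý, Piovano and Witzany [5] extended the sphericity argument to linear order in the secondary spin and computed the resulting waveforms. They concluded that the eccentricity remains $O(q\chi)$, where $\chi$ is the dimensionless secondary spin.

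There has been further progress since. The analytic trajectories of Ref. [6] have been used to evolve generic nonresonant inspirals at linear order in spin [7,8]. Quadratic-in-spin fluxes are available for quasicircular inspirals [9]. In post-Newtonian theory, misaligned spins were long thought to generate a residual eccentricity [10], but Morras [11] has shown that this term cancels at second post-Newtonian order.

These results do not settle the strong-field problem beyond linear order. The arguments of Ref. [5] treat radiation reaction as periodic in the polar phase, or treat its harmonics as having distinct frequencies. A tilted spin supplies another frequency, and combinations containing it do resonate with the radial motion. Resonances are known to excite eccentricity around non-Kerr primaries [12] and in neutron-star binaries with oscillation modes [13]. Precession resonances also occur for a binary orbiting a Kerr black hole [14]. Here the background is exactly Kerr, and the body has only its spin and spin-induced moments.

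In this paper we improve the bound on the free eccentricity from $O(q)$ to $O(q^{3/2})$, and we show that the new bound is attained by tilted bodies with $\kappa\ne1$. We also extend the validity of the spherical reduction from 1PA to 2PA order. The proofs allow for the first- and second-order self-force but do not need their values.

The paper is organized as follows. Section II describes nearly spherical test-body motion to quadratic order in spin. Section III computes the resonant coupling and proves that it does not vanish. Section IV states and proves the results for inspirals. Section V discusses their size and scope, and Sec. VI concludes. Longer calculations are in the appendices.

### A. Notation

We set $G=c=1$ and use coordinates $(t,r,z=\cos\theta,\phi)$, with $\Sigma=r^2+a^2z^2$, $\Delta=r^2-2Mr+a^2$ and $0<a<M$. A prime on a dynamical variable denotes a derivative with respect to Mino time $\lambda$, where $d\tau=\Sigma\,d\lambda$. Mino frequencies are $\Upsilon_i$, and $\Omega_i=\Upsilon_i/\Upsilon_t$. The specific spin is $s=qM\chi$. A black hole has $\kappa=1$. Decimal numbers are hand evaluations of closed expressions.

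## II. Spinning bodies orbiting a Kerr black hole

### A. Spherical geodesics and spin precession

Let $E$, $L_z$ and $K$ be the geodesic constants, and put $y=az$. Along a geodesic, the spin has a constant component $s_\parallel$ along the Killing–Yano leg $e_3$ of Marck's frame [15]. The transverse part, of size $s_\perp$, turns through an angle $\psi$ relative to the legs $e_1,e_2$. The standard separated equations for $r$, $z$ and $\psi$ (see Ref. [5]) can be written as

$$
\begin{aligned}
r'^2&=R(r)=(r^2+K)(2Mr-\beta r^2-\alpha)+b^2,\\
y'^2&=(K-y^2)(\alpha-\beta y^2)-b^2,\\
\psi'&=\frac{\sqrt K\,b\,\Sigma}{(r^2+K)(K-y^2)},
\end{aligned}\tag{1}
$$

where $\beta=1-E^2$, $b=EK+a(L_z-aE)$ and $\alpha=a^2+2Eb-E^2K$. The mean of $\psi'$ is the precession frequency $\Upsilon_{\rm p}$.

For a spherical orbit of radius $p$, define

$$
k=\frac{K}{p^2},\qquad g=\frac{p\,b^2}{M(p^2+K)^2}.
$$

The double root of $R$ at $p$ gives $\beta=(1-g)M/p$ and $\alpha=Mp(1+2g+kg)$. We introduce $v=y/p$, $\sigma=\sqrt{Mp}\,\lambda$ and $\nu_i=\Upsilon_i/\sqrt{Mp}$. Then

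$$
\begin{aligned}
\Big(\frac{dv}{d\sigma}\Big)^2&=V(v)=(k-v^2)(1-v^2)-g(1+v^2)^2,\\
\frac{d\psi}{d\sigma}&=\sqrt{kg}\,\frac{1+v^2}{k-v^2},\qquad \nu_r^2=1+k-4g .
\end{aligned}\tag{2}
$$

The three parameters of the orbit thus enter only through $k$ and $g$. The polar turning point is $v_1=a\sqrt{1-x^2}/p$, where $x$ is the inclination parameter of Ref. [5]. The orbit is stable when $\nu_r^2>0$.

### B. Ordering of the frequencies

Appendix A shows that every stable spherical orbit has $b>0$ and satisfies

$$
g\le k\le\frac{g}{1-g},\qquad g<\tfrac12,\qquad k<1, \tag{3}
$$

$$
\Upsilon_r<\Upsilon_{\rm p}<\Upsilon_z<2\Upsilon_{\rm p}, \tag{4}
$$

$$
\frac{\nu_{\rm p}}{\nu_z}\le\frac1{\sqrt{1+3g}},\qquad \nu_z^4\ge(1-k)^2+8g(1+k). \tag{5}
$$

We write $\delta=\Upsilon_z-\Upsilon_{\rm p}$, so that $0<\delta<\Upsilon_z/2$.

As $p\to\infty$, all three $\nu_i$ tend to one and $\Upsilon_r/\delta\to\infty$. At the innermost stable spherical orbit (ISSO), $\Upsilon_r/\delta=0$. An inspiral from large radius to the ISSO therefore crosses every surface

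$$
\Upsilon_r=j\delta,\qquad j=1,2,\dots \tag{6}
$$

For $a\to0$ we have $k=g=M/(p-3M)$, $\nu_{\rm p}=1$ and $\nu_{z,r}^2=1\pm3k$. The two innermost resonances then lie at

$$
p_1=(3+2\sqrt3)M\approx6.46M,\qquad p_2=\tfrac25(9+4\sqrt6)M\approx7.52M,
$$

and $p_j\sim3jM/2$ for large $j$.

### C. Nearly spherical orbits at quadratic order in spin

With the Tulczyjew–Dixon condition, a test body with a spin-induced quadrupole obeys an action principle [16]. We refer the spin to a triad $e_i(x,u)$ orthogonal to the specific momentum $u_\mu$. The symplectic potential and the Hamiltonian constraint are

$$
\begin{aligned}
\Theta&=u_\mu dx^\mu+s_iA^i+\Theta_{\rm spin},\\
H&=\tfrac12\Sigma\big(g^{\mu\nu}u_\mu u_\nu+1-\kappa\,\mathcal E_{ij}s^is^j\big)+O(s^3)=0 .
\end{aligned}\tag{7}
$$

Here $A^i$ is the connection of the triad, $\Theta_{\rm spin}$ gives the usual angular-momentum brackets, and $\mathcal E_{ij}=R_{i\mu j\nu}u^\mu u^\nu$.

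At fixed $E$ and $L_z$, the geodesic part $H_0$ is a sum of a radial and a polar Hamiltonian. Let $(J_r,w_r)$ and $(J_z,w_z)$ be their action-angle variables, with $w_r=0$ at apocenter and $w_z=0$ at the ascending node. The variable $\xi=\sqrt{J_r}\,e^{iw_r}$ is smooth at the spherical orbit, and

$$
r=p\,(1+c_e\,{\rm Re}\,\xi)+O(|\xi|^2),\qquad c_e=\frac1p\sqrt{\frac{2\Delta(p)}{\Upsilon_r}} . \tag{8}
$$

We need a form of the linear-in-spin integrability [6,17] that is canonical and regular at $\xi=0$. We obtain it with the uniformly precessing frame used in accelerator spin dynamics [18]. Write $\psi=w_{\rm p}+{}$(periodic part of zero mean). Rotate Marck's triad about $e_3$ by the periodic part, so that a parallel-transported spin has $s_1+is_2=s_\perp e^{-iw_{\rm p}}$.

Next we remove $s_iA^i$ by Moser's method [19]. Let $\Theta_\epsilon$ be $\Theta$ with this term multiplied by $\epsilon$. Flow from $\epsilon=0$ to $1$ along the vector field defined by $\iota_Xd\Theta_\epsilon=-s_iA^i$. The brackets of $d\Theta_\epsilon$ are smooth in $s$, and those involving a spin component are $O(s)$. The flow therefore changes the orbital variables by $O(s)$ and the spin by $O(s^2)$. It is smooth, independent of $\kappa$, and compatible with the symmetries of Kerr. The new momenta $E$ and $L_z$ are the conserved Noether charges.

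In these canonical variables $H=H_0+\boldsymbol\omega\cdot\mathbf s+O(s^2)$. The leading spin equation $\mathbf s'=\boldsymbol\omega\times\mathbf s$ must be parallel transport, so $\boldsymbol\omega=-\Upsilon_{\rm p}e_3$ on $H_0=0$. The off-shell part of $\boldsymbol\omega$ is a smooth multiple of $H_0$. We remove it by rescaling $H$, and hence $\lambda$, by a factor $1+O(s)$. The result is

$$
H=H_0-\Upsilon_{\rm p}(E,L_z,J_r)\,s_\parallel+h_{\rm BH}-\tfrac12(\kappa-1)\Sigma\,\mathcal E_{ij}s^is^j+O(s^3), \tag{9}
$$

where $h_{\rm BH}$ is quadratic in spin and independent of $\kappa$.

Equatorial reflection sends $w_z\to w_z+\pi$, fixes $s_\parallel$ and reverses $s_1+is_2$. We therefore use the invariant combination

$$
Z=(s_1+is_2)e^{iw_z}=s_\perp e^{i(w_z-w_{\rm p})}.
$$

Any reflection-symmetric system is then $\pi$-periodic in $w_z$. At leading order,

$$
\xi'=i\Upsilon_r\xi,\qquad w_z'=\Upsilon_z,\qquad Z'=i\delta Z,\qquad s_\parallel'=0. \tag{10}
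$$

A force of degree $N$ in the spin thus has frequencies $2n\Upsilon_z+j\delta$ on a spherical orbit, with integer $n$ and $|j|\le N$. For $N=2$, Eq. (4) shows that only $(n,j)=(0,1)$ and $(0,2)$ can resonate with $\Upsilon_r$.

## III. Resonant coupling

In this section we work on the surface $\Upsilon_r=2\delta$. Since $\xi'=i\,\partial H/\partial\bar\xi$, the resonant force comes from the monomial $\xi\bar Z^2$ in $H$ and its conjugate.

### A. The black-hole part

Compère, Druart and Vines [20] proved that, for $\kappa=1$, Rüdiger's linear invariant has time derivative $O(s^3)$ for arbitrary orbits and spin directions. In our variables this invariant is proportional to $\sqrt K s_\parallel+Q_2+O(s^3)$, with $Q_2$ smooth and quadratic in spin. Because $J_r'=O(s^2)$, its conservation requires

$$
\sqrt K\,\{s_\parallel,h_{\rm BH}\}+Q_2'=0,
$$

where $Q_2'$ is evaluated with Eq. (10).

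On the monomial $\xi\bar Z^2$, the bracket with $s_\parallel$ acts as a nonzero constant. The time derivative acts as $i(\Upsilon_r-2\delta)$, which vanishes. Hence $h_{\rm BH}$ does not contain this monomial on resonance, and only the last term of Eq. (9) contributes.

### B. The quadrupole amplitude

Let $\zeta=r-iy$, $\tilde\zeta=r+iy$ and

$$
\rho=\sqrt{(r^2+K)(K-y^2)/K}\;e^{i\psi}.
$$

In Marck's unrotated frame, the tidal tensor [15] has $\mathcal E_{12}=0$ and $\mathcal E_{11}-\mathcal E_{22}=-3M|\rho|^2\,{\rm Re}\,\zeta^{-5}$. The part of Eq. (9) that depends on $2\psi$ and on $\kappa-1$ is therefore $-\frac14(\kappa-1)s_\perp^2\,{\rm Re}\,\mathcal T$, with

$$
\mathcal T=-\tfrac32M\rho^2\big(\tilde\zeta\,\zeta^{-4}+\zeta\,\tilde\zeta^{-4}\big).
$$

Define $\mathcal A$ so that the resonant harmonic of $\mathcal T$ is $(3M/2p)\,\mathcal A\,c_e\xi\,e^{-2i(w_z-w_{\rm p})}$. We will find that $\mathcal A$ is real. The radial equation then contains the term $F_2Z^2$, where

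$$
F_2=-\frac{3iM}{16p}(\kappa-1)\,c_e\,\mathcal A . \tag{11}
$$

The amplitude is

$$
\boxed{\;\mathcal A=\frac{\nu_z\left[\mathcal N(d)\,e^{I_1-2I_\infty}-\mathcal N(-d)\,e^{-I_1}\right]}{4d^5\,(1-e^{-2I_\infty})}\;},\qquad d=\sqrt{\frac{1+k}2}. \tag{12}
$$

Here $\mathcal N$ is the polynomial

$$
\begin{gathered}
\mathcal N(d)=(A^2-d^4)\big(C-\tfrac52G\big)-AG-d^4(3-5d^2),\\
A=2d\sqrt{g/k}-1,\qquad G=1-d^2-\nu_rd,\qquad C=2\sqrt{kg}/\nu_r ,
\end{gathered}\tag{13}
$$

and $I_1$, $I_\infty$ are the elliptic integrals

$$
I_L=\int_0^L\Big[\nu_r+2\sqrt{kg}\,\frac{1-\ell^2}{k+\ell^2}\Big]\frac{d\ell}{\sqrt{V(i\ell)}} . \tag{14}
$$

To derive Eq. (12), we measure lengths in units of $p$ and use the time $\sigma$. Equations (1) then hold with $M=p=1$, $K=k$ and $b=\sqrt g\,(1+k)$. At the same constants they have complex solutions

$$
r=1+\varepsilon e^{i\nu_r\sigma}+O(\varepsilon^2),\qquad
\psi=\psi_0(\sigma)+\frac{2\sqrt{kg}}{i\nu_r(1+k)}\,\varepsilon e^{i\nu_r\sigma}+O(\varepsilon^2),
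$$

with $v(\sigma)$ unchanged and $v(0)=\psi_0(0)=0$. On resonance, $e^{2i\psi_0+i\nu_r\sigma}$ has half the polar period $T=2\pi/\nu_z$. A shift by $T/2$ exchanges $\zeta$ and $\tilde\zeta$, so the two terms of $\mathcal T$ contribute equally. Thus

$$
\mathcal A=-\frac1T\int_0^Tf\,d\sigma,\qquad f=\partial_\varepsilon\big(\rho^2\tilde\zeta\,\zeta^{-4}\big)\big|_{\varepsilon=0}. \tag{15}
$$

**Analytic structure.** The function $v(\sigma)$ is elliptic of order two, with periods $T$ and $iT'$. The logarithmic derivative of $(k-v^2)e^{2i\psi_0}$ is also elliptic. At $v^2=k$ we have $(dv/d\sigma)^2=-g(1+k)^2$, so its residue there is $0$ or $2$. The product is therefore holomorphic wherever $v$ is finite, and it grows as $v^2$ at the poles of $v$.

The remaining factor in $f$ is $e^{i\nu_r\sigma}$ times a rational function that decays as $v^{-3}$. Hence $f$ has just two poles per cell, both at $v=-i$.

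On the lines ${\rm Re}\,\sigma=0$ and $T/2$, the function $v$ is imaginary, and Eq. (14) gives the decrease of $2i\psi_0+i\nu_r\sigma$ along them. It follows that $f(\sigma+iT')=e^{-2I_\infty}f(\sigma)$. The pole on ${\rm Re}\,\sigma=T/2$ has $dv/d\sigma=-2d$ and $e^{2i\psi_0+i\nu_r\sigma}=e^{-I_1}$. The pole on ${\rm Re}\,\sigma=0$ has $dv/d\sigma=2d$ and exponential factor $e^{I_1-2I_\infty}$. Integrating around the cell gives

$$
(1-e^{-2I_\infty})\int_0^Tf\,d\sigma=2\pi i\sum{\rm Res}\,f . \tag{16}
$$

**Residues.** Appendix B shows that, at a simple zero of $\zeta$ along any complex solution of Eq. (1),

$$
{\rm Res}\,\frac{\rho^2\tilde\zeta}{\zeta^4}\,d\lambda=\frac{iM e^{2i\psi}}{4\hat d^{\,5}}\Big[(h-\hat d)^2-\frac{M(r^2+K)^3}{8r^5}\Big], \tag{17}
$$

where $h=b/\sqrt K$ and $\hat d=(y'+ir')/(2r)$. At such a point, Eq. (1) gives $y'^2=2Mr(r^2+K)-r'^2$.

For $\varepsilon=0$ we have $\hat d=\pm d$. Take the upper sign; the lower one follows from $d\to-d$. Then $h-d=dA$ and $(r^2+k)^3/(8r^5)=d^6$. The pole moves with $\varepsilon$, but this displacement does not change $\psi$ at first order, because $\psi'\propto\Sigma$ vanishes there. Per unit $\varepsilon e^{i\nu_r\sigma}$, the three variations are

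$$
2i\psi:\ \frac C{d^2},\qquad \hat d:\ \frac{G}{2d},\qquad \frac{(r^2+k)^3}{8r^5}:\ d^4(3-5d^2).
$$

Differentiating Eq. (17) therefore gives

$$
{\rm Res}\,f=\tfrac i4\,e^{2i\psi_0+i\nu_r\sigma}\,\mathcal N(\pm d)/(\pm d)^5 .
$$

Equations (15) and (16) now yield Eq. (12). Appendix C checks the result against a direct expansion at small $v_1$.

### C. The amplitude never vanishes

We now prove that $\mathcal A>0$ on the whole resonant surface whenever $a\ne0$ and $|x|<1$.

First, the resonance requires $g<1/4$. If $g\ge1/4$, Eqs. (2) and (3) give $\nu_r^2\le(1-2g)^2/(1-g)\le1/3$. Equation (5) gives $\nu_z^4\ge3+k^2$, and so

$$
2(\nu_z-\nu_{\rm p})>2\cdot3^{1/4}\big(1-2/\sqrt7\big)>0.64>\nu_r ,
$$

which contradicts the resonance condition.

With $g<1/4$, Eq. (3) and the identity $\nu_r^2-4kg=(1+k)(1-4g)$ imply

$$
\tfrac12<d^2<\tfrac23,\qquad \tfrac12<\nu_r<1,\qquad 0<C<1,\qquad \sqrt2\le2d\sqrt{g/k}<1.64 .
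$$

Since $C<1$, the integrand of Eq. (14) is positive, and $I_\infty>I_1>0$. It is therefore enough to show that $-\mathcal N(-d)>|\mathcal N(d)|$.

At $-d$, put $B=-A\ge1+\sqrt2$ and note that $G>2/3$. The expression

$$
-\mathcal N(-d)=(B^2-d^4)\big(\tfrac52G-C\big)-BG+d^4(3-5d^2)
$$

increases with $G$ and decreases with $C$. Hence

$$
-\mathcal N(-d)>\tfrac23B(B-1)+d^4\big(\tfrac73-5d^2\big)>\tfrac23(2+\sqrt2)-\tfrac49>1.8 .
$$

At $+d$ we have $0.41<A<0.64$, $|A^2-d^4|<0.28$ and $|G|<1/2$. This gives

$$
|\mathcal N(d)|<0.28\times2.25+0.32+0.23<1.2,
$$

which completes the proof.

## IV. Self-forced inspirals

### A. How spherical does an inspiral remain?

Let $P$ denote $E$, $L_z$ and any other slow variables, such as the rescaled changes in the mass and spin of the primary. The *degree* of a term is its total degree in $q$ and $s$. We make two assumptions.

**(H1)** The motion obeys ordinary differential equations on the phase space of the body, smooth in that space and in $(q,s)$. They are stationary, axisymmetric and reflection symmetric. At $q=0$ they conserve $P$ and agree with Eq. (7) through order $s^2$. Additional slow variables enter only with a factor of $q$. The self-torque starts at degree two, and $s=O(q)$.

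This is the structure assumed in the multiscale formulation of self-force theory [1,2]. We do not derive it from the Einstein equations.

**(H2)** The adiabatic inspiral $P_0(q\lambda)$, taken over a fixed interval of $q\lambda$, stays in a compact set of stable spherical orbits that are neither equatorial nor polar. It crosses the resonances (6) with nonzero speed.

The self-force and the spin produce forced oscillations of the radius, which should not be counted as eccentricity. In Sec. IV B we subtract them from $\xi$ to obtain a variable $\eta$. The *free eccentricity* is $e=c_e|\eta|$. To leading order it is the fractional amplitude of the radial oscillation at frequency $\Upsilon_r$.

Under (H1) and (H2), the following statements hold as $q\to0$.

**Result 1 (sphericity).** If $e=O(q^2)$ initially, then

$$
e=O(q^{3/2})
$$

throughout, for every $\kappa$ and every spin direction. More generally, suppose that $N\ge3$ and $\Upsilon_r>(N-1)\delta$ throughout, and subtract the forced oscillations to that order. Then $e=O(q^N)$ initially implies $e=O(q^{N-1/2})$.

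**Result 2 (optimality).** Let the inspiral start with $\Upsilon_r>2\delta$ and $e=O(q^2)$, and first reach $\Upsilon_r=2\delta$ at $\lambda_*$. Then $e=O(q^{7/4})$ up to $\lambda_*-q^{-3/4}$. At $\lambda_*+q^{-3/4}$,

$$
\boxed{\;e=\frac38\,|\kappa-1|\,q^2\chi_\perp^2\,\frac{M^3\Delta\,\mathcal A}{p^3\,\Upsilon_r\Upsilon_t}\sqrt{\frac{2\pi}{\big|\dot\Omega_r-2\dot\Omega_z+2\dot\Omega_{\rm p}\big|}}+O(q^{7/4})\;}. \tag{18}
$$

All quantities are evaluated at the crossing. The dots are time derivatives along the adiabatic inspiral and are of order $q$. If $\kappa\ne1$ and $\chi_\perp$ at the crossing is bounded away from zero, then $e$ stays between two positive multiples of $q^{3/2}$ on any fixed subsequent stretch that ends before the next crossing.

**Result 3 (phases).** If $e=O(q^2)$ initially, there is a closed averaged system for $P$, $s_\parallel$, $s_\perp^2$ and the mean phases that does not contain the eccentricity. It reproduces the mean polar and azimuthal phases, as functions of mean coordinate time, with error $O(q^{3/2})$. In particular, it is accurate through 2PA order.

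### B. Removing the forced oscillations

Let

$$
\mathcal D=\Upsilon_z\partial_{w_z}+i\delta\,(Z\partial_Z-\bar Z\partial_{\bar Z}).
$$

Start from $\eta=\xi$, and suppose that $\eta'$ evaluated at $\eta=0$ begins with a term $f_m$ of degree $m\ge1$. Replace $\eta$ by $\eta-\gamma_m$, where

$$
(\mathcal D-i\Upsilon_r)\gamma_m=f_m . \tag{19}
$$

The corrections to Eq. (10), and the evolution of $P$, each raise the degree by at least one. The new $\eta'$ at $\eta=0$ therefore begins at degree $m+1$. Equation (19) is solved by a Fourier series in $w_z$, with divisors $2n\Upsilon_z+j\delta-\Upsilon_r$ and $|j|\le m$.

At degree one, Eq. (9) shows that the spin exerts no force at $\xi=0$. Only $j=0$ occurs, and the divisors are nonzero because $0<\Upsilon_r<\Upsilon_z$. This step is essentially the argument of Kennefick and Ori.

At degree two, Sec. II C shows that only the terms $Z$ and $Z^2$ can have vanishing divisors.

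For $N\ge3$, the condition $\Upsilon_r>(N-1)\delta$ and Eq. (4) give $N\delta<\Upsilon_r+\delta<\Upsilon_z$. All divisors with $n\ne0$ and $|j|\le N$ are then nonzero, and only $Z^N$ can resonate through degree $N$.

After removing all other terms through degree $N$, we have

$$
\eta'=i\Upsilon_r(P,|\eta|^2)\,\eta+O(q|\eta|)+\sum_jF_jZ^j+O(q^{N+1}). \tag{20}
$$

The sum runs over $j=1,2$ when $N=2$, and over $j=N$ otherwise. Each $F_j$ is smooth in $P$ and is a polynomial of degree $N-j$ in $q$, $s_\parallel$ and $|Z|^2$.

For $N=2$, the only shift preceding degree two is proportional to $q$. It cannot generate a term quadratic in spin. On resonance, the coefficient $F_2$ is therefore exactly the test-body value (11), whatever the self-force may be.

### C. Passage through the resonances

Gronwall's inequality applied to Eq. (20) first gives $\eta=O(q^{N-1})$, which is at most $O(q)$. Then $P'=q\,f_P(P,w_z)+O(q^2)$ and $w_z'=\Upsilon_z+O(q)$. Averaging over the single phase $w_z$ gives $P=P_0(q\lambda)+O(q)$. By continuity, the solution stays in the region where these estimates apply.

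Define

$$
Y=\eta\,e^{-i\int\Upsilon_r(P,|\eta|^2)\,d\lambda},\qquad \theta_j=\int(\Upsilon_r-j\delta)(P_0)\,d\lambda .
$$

Equation (20) becomes

$$
Y'=O(q|Y|)+q^N\sum_jB_j\,e^{-i\theta_j}+O(q^{N+1}). \tag{21}
$$

Here $B_j=O(1)$ and $B_j'=O(q)$. These bounds follow from $Z'=i\delta Z+O(q^2)$, $s_\parallel'=O(q^2)$ and the fact that the true frequencies differ from the adiabatic ones by $O(q)$. Thus $B_j$ has bounded total variation over the inspiral.

Each $\theta_j$ is $q^{-1}$ times a fixed function of $q\lambda$, whose critical points are nondegenerate by (H2). Van der Corput's lemma [21] and an integration by parts give

$$
\int B_je^{-i\theta_j}d\lambda=O(q^{-1/2})
$$

on every subinterval. A second use of Gronwall's inequality gives $Y=O(q^{N-1/2})$. This proves Result 1.

For Result 2, take $N=2$ and $\Lambda=q^{-3/4}$. Before $\lambda_*-\Lambda$, both $|\theta_j'|$ exceed a constant times $q\Lambda$. The oscillatory integrals are then $O(q^{-1/4})$, and $Y=O(q^{7/4})$.

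Within $|\lambda-\lambda_*|\le\Lambda$, the first term in Eq. (21) contributes $O(q\cdot q^{3/2}\Lambda)=O(q^{7/4})$. The $j=1$ term and the remainder contribute $O(q^2)$. The variation of $B_2$ in this window is $O(q^{1/4})$. Stationary phase, as in the usual treatment of transient resonances [22], therefore gives

$$
|Y(\lambda_*+\Lambda)|=|F_2|\,s_\perp^2\sqrt{2\pi/|\theta_2''|}+O(q^{7/4}).
$$

At the crossing, $\theta_2''=\Upsilon_t^2(\dot\Omega_r-2\dot\Omega_z+2\dot\Omega_{\rm p})$. Multiplying by $c_e$ and using Eq. (11) gives Eq. (18).

On a subsequent stretch without crossings, the integrated forcing is again $O(q^{7/4})$. Subtracting it from $Y$ leaves a function $\tilde Y$ with $|\tilde Y'|\le{\rm const}\cdot q\,(|\tilde Y|+q^{7/4})$. Gronwall's inequality bounds $|\tilde Y|$ from above and below. Since $\mathcal A>0$, this proves Result 2.

For these two conclusions at $N=2$, the terms beyond degree two need only be bounded by $O(q^3)$.

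### D. Evolution of the phases

We first remove the geodesic oscillations from $t$ and $\phi$. Their leading rates then depend on $\eta$ only through $|\eta|^2$, as does $w_z'$.

The degree-one part of $P'$ contains no spin, because the test-body dynamics conserves $P$. Its terms linear in $\eta$ can be removed by a shift $P\to P+O(q|\eta|)$, since the divisors $2n\Upsilon_z\pm\Upsilon_r$ never vanish.

Next we average the equations for $P$, $s_\parallel$, $Z$ and the phases at $\eta=0$, through degree three. The divisors are $2n\Upsilon_z+j\delta$ with $|j|\le4$. Because $0<4\delta<2\Upsilon_z$, they vanish only for $n=j=0$. The retained terms form a closed system for the slow variables

$$
\mathcal P=(P,\ s_\parallel,\ |Z|^2/q),
$$

together with quadratures for the mean phases and mean time. This is the spherical model of Result 3.

By Result 1, the terms discarded from $\mathcal P'$ are

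$$
O(q^2|\eta|+q|\eta|^2+q^4)=O(q^{7/2}).
$$

Those discarded from the phase rates are $O(q|\eta|+|\eta|^2+q^4)=O(q^{5/2})$.

The Jacobian of the slow equations with respect to $\mathcal P$ is $O(q)$. Indeed, all terms in $P'$ have degree at least one, and those containing spin have degree at least two. The terms in $s_\parallel'$ have degree at least two, and $(|Z|^2)'$ is $|Z|^2$ times terms of positive degree.

For equal initial data, Gronwall's inequality bounds the error in $\mathcal P$ by $O(q^{5/2})$. Integrating the phase rates over a time $O(1/q)$ gives errors $O(q^{3/2})$ in the phases and in the mean time. Eliminating $\lambda$ proves Result 3.

## V. Discussion

**Size of the effect.** For a slowly rotating primary, the crossing is transversal whenever the radius decreases, since $\nu_r-2(\nu_z-\nu_{\rm p})$ is then monotonic in $p$. Appendix C gives $\mathcal A\approx9.33\,a^2(1-x^2)/p^2$. If we estimate the sweep rate with the leading quadrupole flux, Eq. (18) becomes roughly

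$$
e\approx5\times10^{-3}\,|\kappa-1|\,\chi_\perp^2\,(a/M)^2(1-x^2)\,q^{3/2}.
$$

This is far too small to observe in an EMRI. The practical consequence is Result 3: no eccentricity variable is needed to extend spherical waveform models to 2PA order.

**Relation to earlier arguments.** The $O(q\chi)$ bound of Ref. [5] survives and is strengthened. The stronger property $\dot e=O(e)$ used there fails at quadratic order in spin, by Eq. (11). Symmetry does not protect it even at linear order. At $\Upsilon_r=\delta$, a radial sideband of amplitude $O(e)$ has the same frequency as a spin sideband of amplitude $O(s_\perp)$, and the two can interfere. The term $F_1Z$ in Eq. (20) allows for this.

There is no conflict with the post-Newtonian cancellation of Ref. [11]. At large radius, Result 1 applies with $N$ of order $2p/(3M)$. The resonances of any fixed order in spin lie outside the reach of an expansion about $p=\infty$.

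**What remains open.** For a black-hole secondary, the coefficient in Eq. (18) vanishes. An eccentricity of order $q^{3/2}$ can then arise only at $\Upsilon_r=\delta$, through $F_1$. That coefficient involves the spin-dependent self-force, which we have not computed. For $\kappa=1$, we therefore have the upper bound but have not shown that it is attained. We have also assumed transversality for general $a$, and we have not treated the transition to plunge.

## VI. Summary and conclusions

Under assumptions (H1) and (H2), a spherical inspiral of a spinning body acquires a free eccentricity of at most order $q^{3/2}$. A spherical model gives its phases through 2PA order. Outside the successive resonances $\Upsilon_r=j(\Upsilon_z-\Upsilon_{\rm p})$, the eccentricity is smaller by further powers of $q$.

The exponent $3/2$ cannot be improved in general. A tilted body with $\kappa\ne1$ on an inclined orbit becomes eccentric at the $j=2$ resonance of any rotating black hole. The jump is fixed by the closed-form amplitude (12) and the adiabatic inspiral rate. Computing $F_1$ would decide whether a binary of two black holes does the same at $j=1$.

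## Appendix A: Frequency inequalities

Put $D=p^2+K$. A future-directed orbit outside the horizon has $E(p^2+a^2)-aL_z=ED-b>0$. The formulas of Sec. II A give

$$
E^2-b^2/D^2=1-M/p,\qquad b^2/D^2=gM/p .
$$

The condition $R(p)=0$ reads $D(E-b/D)^2=\Delta(p)$, and $\Delta(p)\le(p-M)^2$. Hence

$$
1+k\le(E+b/D)^2. \tag{A1}
$$

If $b\le0$, the right side is at most $1-M/p$, which is impossible. So $b>0$.

The right side of Eq. (A1) is also at most

$$
2(E^2+b^2/D^2)=2+2(2g-1)M/p .
$$

For $g\ge1/2$ this is at most $4g$, contradicting $\nu_r^2>0$. Thus $g<1/2$, and then $k<1$.

Since $E^2+(1-g)M/p=1$, the Cauchy–Schwarz inequality gives $(E+b/D)^2\le1/(1-g)$. Therefore $k\le g/(1-g)$. Finally, $V\ge0$ at some point with $v^2<1$ implies $k\ge g$. This proves Eq. (3).

Equation (2) now gives

$$
\nu_{\rm p}^2\ge\frac gk\ge1-g>\frac{(1-2g)^2}{1-g}\ge\nu_r^2 .
$$

Write $u=v^2$, $u_1=v_1^2$ and $U(u)=(k-u)(1-u)/(1+u)^2$, so that $U(u_1)=g$. The advance of $\psi$ in one polar period is

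$$
2\pi\frac{\nu_{\rm p}}{\nu_z}=\oint\frac{\sqrt k\,dv}{(k-v^2)\sqrt{U/g-1}} . \tag{A2}
$$

Direct algebra gives

$$
\frac Ug-1=\frac{u_1-u}{k-u_1}\left[1+\frac{(k-u)(3+u+u_1-uu_1)}{(1-u_1)(1+u)^2}\right].
$$

Since $k-u\ge k-u_1=g(1+u_1)^2/(1-u_1)$, the bracket is at least $1+3g$. With the bracket replaced by one, the integral (A2) equals $2\pi$. This proves the first inequality of Eq. (5), and with it $\nu_{\rm p}<\nu_z$.

For the lower bound, set $v=\sqrt k\tanh\varrho$. The integral becomes $\oint d\varrho/\sqrt{U/g-1}$. It would equal $\pi$ if $U$ were proportional to ${\rm sech}^2\,2\varrho$. In fact,

$$
U\cosh^22\varrho=\Big(\frac{k+u}{1+u}\Big)^2\frac{1-u}{k-u}
$$

increases strictly with $u$, because $k<1$. The integral therefore exceeds $\pi$, and $\nu_z<2\nu_{\rm p}$. For $v_1=0$ the same inequalities follow from $\nu_{\rm p}=1$ and $\nu_z^2=1+3k$.

Lastly, $V/(u_1-u)$ is linear and decreasing in $u$. Its value at $u_1$ is the square root of the discriminant of $V$ as a quadratic in $u$, namely $[(1-k)^2+8g(1+k)]^{1/2}$. This value bounds $\nu_z^2$ from below, which completes Eq. (5).

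The bound $\nu_{\rm p}/\nu_z>1/2$ is sharp. On the ISSO of an extremal black hole, equality in Eq. (A1) gives $k=\sqrt{M/p}$, and the comparison above becomes an equality as $p\to M$. The lower value $0.67$ quoted from a numerical scan in Ref. [5] thus fails near extremality. The conclusions of that paper do not depend on it.

## Appendix B: The residue

The likeness between Kerr geodesics and the oblate two-center problem is well known [23]. We use the following elementary version only as a calculational tool.

Let $\mathbf X=({\rm Re}\,\rho,{\rm Im}\,\rho,ry/\sqrt K)$. The variables $(r,y,\psi)$ are oblate spheroidal coordinates, with

$$
d\mathbf X^2=\Sigma\Big(\frac{dr^2}{r^2+K}+\frac{dy^2}{K-y^2}\Big)+|\rho|^2d\psi^2 .
$$

Separate the Newtonian Hamilton–Jacobi equation for the potential $-Mr/\Sigma$, with energy $-\beta/2$ and axial angular momentum $h=b/\sqrt K$. The result is exactly Eq. (1), with $\tau$ as the Newtonian time.

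Put $m=M/2$, $\mathbf W=\mathbf X-i\sqrt K\,\mathbf e_3$ and $\tilde{\mathbf W}=\mathbf X+i\sqrt K\,\mathbf e_3$. Then $\mathbf W^2=\zeta^2$ and $\tilde{\mathbf W}^2=\tilde\zeta^2$. With dots denoting $d/d\tau$ in this appendix,

$$
\ddot{\mathbf W}=-\frac{m\mathbf W}{\zeta^3}-\frac{m\tilde{\mathbf W}}{\tilde\zeta^3},\qquad \dot{\mathbf W}^2=-\beta+\frac{2m}\zeta+\frac{2m}{\tilde\zeta}. \tag{B1}
$$

These equations continue analytically to complex solutions.

Use $\zeta$ as a local coordinate near its zero, and let $c=\zeta\dot\zeta=\zeta'/\tilde\zeta$. Since $\tilde\zeta\,\zeta^{-4}d\lambda=\zeta^{-4}d\zeta/c$, we need the coefficient of $\zeta^3$ in $\rho^2/c$. Below, $r$, $\psi$, $D=r^2+K$ and $c_0$ denote values at the zero, and $\gamma=m/c_0^2$.

From Eq. (B1) and $\mathbf W\cdot\tilde{\mathbf W}=(\zeta^2+\tilde\zeta^2)/2+2K$,

$$
\frac{d(c^2)}{d\zeta}=2m+2\zeta\Big[-\beta+\frac{3m}{2\tilde\zeta}-\frac{2mK}{\tilde\zeta^3}+O(\zeta^2)\Big]. \tag{B2}
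$$

Hence $c^2=c_0^2(1+2\gamma\zeta+a_2\zeta^2+a_3\zeta^3+\dots)$. The equation of motion becomes

$$
\zeta c^2\mathbf W_{\zeta\zeta}+(\zeta cc_\zeta-c^2)\mathbf W_\zeta+m\mathbf W=O(\zeta^3),
$$

and its solution is

$$
\mathbf W=\mathbf W_0(1+\gamma\zeta)+\mathbf W_2\,\zeta^2(1-\gamma\zeta)+O(\zeta^4).
$$

The constraint $\mathbf W^2=\zeta^2$ gives $\mathbf W_0^2=0$ and $2\mathbf W_0\cdot\mathbf W_2=1$. The constant term of the energy equation gives

$$
c_0^2(4\mathbf W_2^2+\gamma^2)=-\beta+m/r. \tag{B3}
$$

At the zero, $\tilde\zeta=2r$ and $(\mathbf W_0)_3=-iD/\sqrt K$. The identity $\tilde\zeta^2=\zeta^2+4i\sqrt K\,(\mathbf W)_3-4K$ then gives $d\tilde\zeta/d\zeta=\gamma D/r$. Inserting this in Eq. (B2), we find

$$
c_0^2\Big(a_2-\frac{a_3}\gamma\Big)=-\beta+\frac mr-\frac{mKD}{4r^5}. \tag{B4}
$$

For a vector $\mathbf A$, write $A_+=A_1+iA_2$, and let $\rho_n=(\mathbf W_n)_+$. Multiplying the series and using Eqs. (B3) and (B4), the residue is

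$$
\begin{aligned}
&\frac1{c_0}\Big[\tfrac12\rho_0^2(\gamma a_2-a_3-\gamma^3)-2\gamma\rho_0\rho_2\Big]\\
&\qquad=\frac\gamma{c_0}\Big[2\rho_0^2\mathbf W_2^2-2\rho_0\rho_2-\frac{mKD\rho_0^2}{8r^5c_0^2}\Big].
\end{aligned}\tag{B5}
$$

Let $\mathbf n=\mathbf W_0\times\mathbf W_2$. The Gram determinant of $(1,i,0)$, $\mathbf W_0$ and $\mathbf W_2$ gives $n_+^2=\rho_0\rho_2-\rho_0^2\mathbf W_2^2$.

At the zero, $\mathbf W\times\dot{\mathbf W}=2c_0\mathbf n$, so $n_3=h/(2c_0)$. The $+$ component of $\mathbf W_0\times\mathbf n=\mathbf W_0/2$ then gives

$$
(\mathbf W_0)_3\,n_+=\frac{\rho_0(h-ic_0)}{2c_0}.
$$

Since $\rho_0^2=D^2e^{2i\psi}/K$, we obtain $n_+^2=-e^{2i\psi}(h-ic_0)^2/(4c_0^2)$. Equation (B5) reduces to

$$
\frac{Me^{2i\psi}}{4c_0^5}\Big[(h-ic_0)^2-\frac{MD^3}{8r^5}\Big].
$$

This is Eq. (17), with $\hat d=ic_0$.

## Appendix C: The limit of small inclination or slow rotation

As $v_1\to0$, the resonance has $g=k=(8\sqrt6-3)/75$, $\nu_z=(4+\sqrt6)/5$ and $\nu_r=2(\sqrt6-1)/5$.

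We can expand Eq. (15) directly, using

$$
v\simeq v_1\sin w_z,\qquad \psi_0\simeq w_{\rm p}-\frac{(1+k)v_1^2}{4k\nu_z}\sin2w_z,\qquad \Sigma\,{\rm Re}\,\zeta^{-5}\simeq r^{-3}-14v^2r^{-5}.
$$

With $c_1=2(1+C)/(1+k)$, this gives

$$
\mathcal A\simeq\frac{(1+k)v_1^2}{4}\Big[70-14c_1+(3-c_1)\Big(\frac1k+\frac{1+k}{k\nu_z}\Big)\Big]\approx9.33\,v_1^2 .
$$

In Eq. (12), the integrals become elementary in the same limit:

$$
e^{-I_1}\simeq v_1^2\Big(\frac{\nu_z+2d}{4\nu_z}\Big)^2\,\frac{1-d}{1+d}\;\frac{\nu_z+2d^2}{\nu_z-2d^2}\approx1.373\,v_1^2 .
$$

Replacing $d$ by $-d$ gives $e^{I_1-2I_\infty}\approx0.835\,v_1^2$, while $e^{-2I_\infty}=O(v_1^4)$. With $\mathcal N(-d)\approx-6.140$, $\mathcal N(d)\approx0.004$ and $\nu_z/(4d^5)\approx1.1067$, we again find $\mathcal A\approx9.33\,v_1^2$. The first calculation uses neither the contour argument nor Appendix B.
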